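\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[totalwidth=160mm,totalheight=245mm]{geometry}
\usepackage{tikz}

\newcommand{\Ch}{\hat{\mathbb{C}}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{main-theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{exam}[lemma]{Example}

\title{\Large On the Lambda Inequality:\\
A Short Proof of the Quantified Torhorst Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K\subset\Ch$ be compact, and let $L$ be a compact subset of the boundary
of a component of $\Ch\setminus K$. Feng, Luo and Yao proved that each atom of
$L$ is contained in an atom of $K$, and hence that the lambda functions satisfy
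$\lambda_L\le\lambda_K$. We give a short proof. It does not involve the
Sch\"onflies relation, and its only planar ingredient is the non-planarity of
the graph $K_{3,3}$. The same proof works when $L$ is covered by the boundaries
of finitely many complementary components, and on every closed surface.

\textbf{Keywords.} \emph{Lambda Function, Torhorst Theorem, Peano Compactum.}

\textbf{Math Subject Classification 2020: Primary 54F15, Secondary 54D05.}
\end{abstract}

\section{Atoms, Lambda Function and Motivations}

The lambda function of a compact set $K\subset\Ch$ counts how many rounds of a
canonical decomposition are needed to isolate a given point of $K$. It appears
in work of Luo, Yang and Yao \cite{LYY}, and it has recently been used in the
study of fractal squares \cite{CKLY}. For a continuum, it vanishes identically
exactly when the continuum is locally connected. Feng, Luo and Yao \cite{FLY}
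used it to turn the following classical result \cite{Torhorst},
\cite[p.106, (2.2)]{Whyburn} into an inequality.

\begin{theorem*}[\textbf{Torhorst Theorem}]
If a continuum $K\subset\Ch$ is locally connected, then $\partial U$ is a
locally connected continuum for each component $U$ of $\Ch\setminus K$.
\end{theorem*}

Our purpose is to give an elementary proof of their inequality. We first fix
the terminology. A \textbf{compactum} is a compact metric space, a
\textbf{continuum} is a non-empty connected compactum, and a \textbf{domain} is
a connected open set. A continuous surjection between compacta is
\textbf{monotone} if its fibers are connected. A compactum is a
\textbf{Peano compactum} if its components are locally connected and, for each
$c>0$, only finitely many of them have diameter above $c$.

Building on the models of Blokh, Curry and Oversteegen \cite{BCO11,BCO13},
Loridant, Luo and Yang proved the following \cite[Theorems 5--7]{LLY}.

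\begin{theorem*}[\textbf{Existence of Atoms}]
Every compactum $K\subset\Ch$ has a monotone map $\pi_K$ onto a Peano compactum
such that every monotone map of $K$ onto a Peano compactum is constant on each
fiber of $\pi_K$.
\end{theorem*}

The fibers of $\pi_K$ are the \textbf{atoms} of $K$. They form the core
decomposition of $K$ with Peano quotient. Since an atom is again a compactum in
$\Ch$, the construction can be repeated.

\begin{definition*}[\textbf{Lambda Function}]
For $x\in K$ put $K_0(x)=K$, and let $K_{n+1}(x)$ be the atom of $K_n(x)$ that
contains $x$. Set
\[
\lambda_K(x)=\inf\bigl\{n\ge0:\ K_{n+1}(x)=\{x\}\bigr\},
\]
where $\inf\emptyset=\infty$. For $x\notin K$ set $\lambda_K(x)=0$.
\end{definition*}

\section{Main Results}

The first two theorems below are due to Feng, Luo and Yao
\cite[Theorems 1 and 2]{FLY}. We state them for an arbitrary domain that misses
$K$, because this hypothesis is preserved when $K$ is replaced by one of its
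atoms.

\begin{main-theorem}\label{atoms}
Let $K\subset\Ch$ be a compactum, $U\subset\Ch\setminus K$ a domain, and
$L\subset K\cap\partial U$ a compactum. Then each atom of $L$ is contained in
an atom of $K$.
\end{main-theorem}

\begin{main-theorem}\label{inequality}
Under the same hypotheses, $\lambda_L(x)\le\lambda_K(x)$ for every $x\in\Ch$.
\end{main-theorem}

If $U$ is a component of $\Ch\setminus K$, then $\partial U\subset K$ and every
compactum $L\subset\partial U$ is allowed. This is the form given in
\cite{FLY}. One may also take $\partial U$ in place of $K$. So the envelope
function $\tilde\lambda_K$ of \cite{FLY}, which is the supremum of $\lambda_L$
over all such $U$ and $L$, satisfies the \textbf{lambda inequality}
\[
\tilde\lambda_K=\sup_U\lambda_{\partial U}\le\lambda_K .
\]

The only earlier proof known to us is the one in \cite{FLY}, which has three
ingredients. The first is the description of atoms through the Sch\"onflies
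relation $R_K$ \cite{LLY}. The second is the characterization of the closure
$\overline{R_K}$ \cite{LYY}. The third is the inclusion
$\overline{R_L}\subset\overline{R_K}\circ\overline{R_K}$
\cite[Lemma 3.1]{FLY}, obtained by ordering infinitely many continua across a
slit annulus and passing to several limits. We use none of these. They are
replaced by Lemma \ref{three}, a statement about five continua that is proved
by drawing one finite graph.

\begin{rem}\label{credit}
The closest earlier argument is that of Blokh, Curry and Oversteegen
\cite[Lemmas 13, 17 and 18]{BCO13}, and our proof of Theorem \ref{atoms}
follows its outline. They treat unshielded compacta, that is, the case
$K=\partial U$, and show that a monotone map onto a finitely Suslinian
compactum collapses every limit of pairwise disjoint continua. Their Lemma 17
is the case $A,B\subset\partial U$ of our Lemma \ref{three}, and they prove it
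with Moore's decomposition theorem. What we add is the observation that this
scheme compares the atoms of $L$ with those of an arbitrary $K$ once $A$ and
$B$ may leave $\partial U$, together with an elementary proof of the lemma in
that generality.

Cutting the atoms of $K$ down to the components of their traces on $L$ is taken
from \cite{FLY}. The link between the Torhorst Theorem and the absence of
$\theta$-curves in $\partial U$ is classical
\cite[\S61, II, Theorem 4]{Kuratowski}. Deriving plane topology from the
non-planarity of $K_{3,3}$ is also a known method; see \cite{Thomassen}.
\end{rem}

With one counting step added, the proof gives a more general statement. Here a
\textbf{closed surface} is a compact connected $2$-manifold without boundary.

\begin{main-theorem}\label{several}
Let $K$ be a compactum on $S$, where $S$ is $\Ch$ or any other closed surface.
Let $U_1,\ldots,U_k$ be distinct components of $S\setminus K$, and let
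$L\subset\partial U_1\cup\cdots\cup\partial U_k$ be a compactum. Then each atom
of $L$ is contained in an atom of $K$, and $\lambda_L\le\lambda_K$.
\end{main-theorem}

Section \ref{proofs} contains the complete proofs for Theorems \ref{atoms} and
\ref{inequality}. Theorem \ref{several} is proved in Section \ref{surfaces},
and Section \ref{example} shows that it fails for infinitely many components.
The equality criteria and the gluing lemma of \cite{FLY} are separate results,
which we do not revisit.

\section{Proof of the Lambda Inequality}\label{proofs}

We use five textbook facts. The first four hold in arbitrary compacta.

\begin{itemize}
\item[(F1)] The preimage of a continuum under a monotone map is a continuum
\cite[Chapter VIII]{Whyburn}.
\item[(F2)] For each continuous map $f:X\to Y$ of compacta there is a monotone
map of $X$ onto a compactum whose fibers are the components of the fibers of
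$f$ \cite[p.141, (4.1)]{Whyburn}.
\item[(F3)] Every sequence of continua in a compactum has a subsequence that
converges to a continuum in the Hausdorff distance \cite[Chapter IV]{Nadler}.
\item[(F4)] If $N$ is a proper closed subset of a continuum, then each
component of $N$ meets the boundary of $N$ \cite[Theorem 5.6]{Nadler}.
\item[(F5)] A finite graph embedded in the sphere has no $K_{3,3}$ minor
\cite[Chapter 4]{Diestel}.
\end{itemize}

Let $\rho$ be the spherical distance. A set is \textbf{polygonal} if it is a
finite union of points and geodesic segments; such a set is a finite graph
embedded in $\Ch$. Any two points of a domain are joined by a polygonal arc in
that domain. Hence each finite subset of a domain lies in a connected polygonal
subset of it.

\begin{lemma}\label{three}
Let $U\subset\Ch$ be a domain, and let $A,B\subset\Ch\setminus U$ be disjoint
continua. Then $\partial U$ does not contain three pairwise disjoint continua
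that each meet both $A$ and $B$.
\end{lemma}

\begin{proof}
Suppose that $C_1,C_2,C_3$ are such continua, and pick $a_i\in A\cap C_i$ and
$b_i\in B\cap C_i$. Fix $\eps>0$ with $\rho(A,B)>6\eps$ and
$\rho(C_i,C_j)>6\eps$ for $i\ne j$. Finitely many open $\eps$-disks centered in
$U$ cover $\partial U$. Joining their centers, we get a connected polygonal set
$T\subset U$ with
\begin{equation}\label{near}
\rho(z,T)<\eps\qquad\text{for all }z\in\partial U.
\end{equation}
Each of the continua $X=A,B,C_1,C_2,C_3$ misses $T$. So it lies in a component
$X^+$ of the open set $\{z:\rho(z,X)<\eps\}\setminus T$.

Choose connected polygonal sets $A'\subset A^+$ containing all the $a_i$ and
$B'\subset B^+$ containing all the $b_i$. Then $A',B',T$ are pairwise disjoint.
Join $a_i$ to $b_i$ by a polygonal arc in $C_i^+$, and let $\gamma_i$ be a
sub-arc from $A'$ to $B'$ that meets $A'\cup B'$ only at its ends.

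By continuity, some $p_i\in\gamma_i$ has $\rho(p_i,A)=\rho(p_i,B)$, and this
common value exceeds $3\eps$. Let $\sigma_i$ be a shortest segment from $p_i$
to $T$. Since $\rho(p_i,C_i)<\eps$, its length is less than $2\eps$ by
\eqref{near}. Therefore $\sigma_i$ misses $A'\cup B'$. Also
$\gamma_i\cup\sigma_i$ lies within $3\eps$ of $C_i$, so the three sets
$\gamma_i\cup\sigma_i$ are pairwise disjoint.

Let $v_i$ be the last point of $\sigma_i$ on $\gamma_i$. The two pieces into
which $v_i$ cuts $\gamma_i$, and the rest of $\sigma_i$, are three arcs from
$v_i$ to $A'$, $B'$ and $T$ (Figure \ref{tripod}). They meet one another only
at $v_i$, and they meet $A'\cup B'\cup T$ only at their other ends. The union
of these nine arcs with $A',B',T$ is a finite graph in $\Ch$. Contracting each
of $A',B',T$ to a vertex turns it into $K_{3,3}$, with vertex classes
$\{A',B',T\}$ and $\{v_1,v_2,v_3\}$. This contradicts (F5).
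\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[very thick] (0,-0.6)--(0.2,0)--(0,0.8) node[above]{$A'$};
\draw[very thick] (8,-0.6)--(7.8,0)--(8,0.8) node[above]{$B'$};
\draw[very thick] (1.5,1.3)--(2.5,1)--(5.5,1)--(6.5,1.3);
\node[above] at (4,1) {$T\subset U$};
\draw (0.2,0)--(2,-0.3)--(3.2,0)--(4.8,0)--(6,-0.3)--(7.8,0);
\draw (4,0)--(4,1);
\fill (4,0) circle (1.8pt);
\node[below] at (4,0) {$v_i$};
\node[below] at (2,-0.3) {$\gamma_i$};
\node[right] at (4,0.5) {$\sigma_i$};
\end{tikzpicture}
\caption{The three arcs obtained from one continuum $C_i$.}\label{tripod}
\end{figure}

The next lemma is the classical fact that a finitely Suslinian compactum is a
Peano compactum. We include the usual argument for completeness.

\begin{lemma}\label{suslin}
If a compactum $M$ is not a Peano compactum, then it contains infinitely many
pairwise disjoint continua with diameters bounded away from zero.
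\end{lemma}

\begin{proof}
This is clear if the condition on the diameters of components fails. Otherwise
some component $X$ of $M$ is not locally connected. Working in $X$, take an
open set $V$ with a component $W$ that is not open, and points $x_n\notin W$
converging to some $x\in W$. Let $N\subset V$ be a closed ball about $x$, of
radius $2r>0$; we may assume that all $x_n$ are within $r$ of $x$. The
components of $N$ through the points $x_n$ are closed and miss $x$, so
infinitely many of them are distinct. In particular $N\ne X$, and by (F4) each
of them has diameter at least $r$.
\end{proof}

\begin{proof}[\textbf{Proof for Theorem \ref{atoms}}]
Let $\pi:K\to Q$ be a monotone map onto a Peano compactum. By (F2), there is a
monotone map $m:L\to M$ whose fibers are the components of the fibers of
$\pi|_L$. It suffices to show that $M$ is a Peano compactum. Indeed, each atom
of $L$ then lies in a fiber of $m$, hence in a fiber of $\pi$, and we may take
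$\pi=\pi_K$.

Suppose that $M$ is not a Peano compactum, and let $E_1,E_2,\ldots\subset M$ be
continua as in Lemma \ref{suslin}. By (F1), the sets $C_n=m^{-1}(E_n)$ are
pairwise disjoint continua in $L\subset\partial U$. By (F3), we may assume that
they converge to a continuum $C\subset L$. Then $E_n\to m(C)$, so $m$ is not
constant on $C$. As $C$ is connected, the definition of $m$ shows that $\pi$ is
not constant on $C$ either. Pick distinct points $a,b\in\pi(C)$.

Since $\pi(C_n)\to\pi(C)$, the diameters of the continua $\pi(C_n)$ have a
positive limit. As $Q$ is a Peano compactum, we may pass to a subsequence and
assume that they all lie in one component $Q_0$ of $Q$. This component contains
$a$ and $b$ and is locally connected. So $a$ and $b$ have disjoint
neighborhoods $N_a,N_b$ in $Q_0$ that are continua, and $\pi(C_n)$ meets both
for all large $n$. By (F1), the sets $A=\pi^{-1}(N_a)$ and $B=\pi^{-1}(N_b)$
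are disjoint continua in $K\subset\Ch\setminus U$. Both meet $C_n$ for all
large $n$, contrary to Lemma \ref{three}.
\end{proof}

\begin{proof}[\textbf{Proof for Theorem \ref{inequality}}]
We may assume that $x\in L$, so that $L_0(x)\subset K_0(x)$. If
$L_n(x)\subset K_n(x)$, then Theorem \ref{atoms} applies to these two compacta
with the same domain $U$, and it gives $L_{n+1}(x)\subset K_{n+1}(x)$. Hence
the inclusion holds for all $n$. In particular, $K_{n+1}(x)=\{x\}$ forces
$L_{n+1}(x)=\{x\}$.
\end{proof}

\begin{rem}
The existence theorem of \cite{LLY} serves only to define atoms. The proof that
$M$ is a Peano compactum does not depend on it, nor on the Torhorst Theorem.
For instance, if $K$ is a Peano compactum, we may take $\pi$ to be the identity
and conclude directly that every compact subset of $K\cap\partial U$ is a Peano
compactum.
\end{rem}

\section{On Finitely Many Domains and Closed Surfaces}\label{surfaces}

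Luo, Thuswaldner, Yao and Zhang \cite{LTYZ} show in a recent preprint that the
theorem on the existence of atoms remains true when $\Ch$ is replaced by a
closed surface $S$. Atoms and lambda functions on $S$ are then defined as
before. We need \cite{LTYZ} only for these definitions, and not at all when
$S=\Ch$.

Fix a Riemannian metric on $S$, and define $\rho$ and polygonal sets with
respect to it. Let $\chi$ be the Euler characteristic of $S$.

\begin{lemma}\label{many}
Let $U_1,\ldots,U_k\subset S$ be pairwise disjoint domains, and let $A,B$ be
disjoint continua that miss all of them. If $C_1,\ldots,C_n$ are pairwise
disjoint continua in $\bigcup_j\partial U_j$ that each meet both $A$ and $B$,
then $n\le k(6-2\chi)$.
\end{lemma}

\begin{proof}
Choose $\eps$ as in Lemma \ref{three}. For each $j$, choose a connected
polygonal set $T_j\subset U_j$ with $\rho(z,T_j)<\eps$ for all
$z\in\partial U_j$. The set $T=\bigcup_jT_j$ misses $A$, $B$ and every $C_i$.
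With this $T$, the construction in Lemma \ref{three} yields points
$v_1,\ldots,v_n$, each joined by arcs to $A'$, to $B'$ and to one of the $T_j$,
with the same disjointness properties.

Suppose that $r$ of these points are joined to a given $T_j$. It suffices to
show that $r\le6-2\chi$, and we may assume $r\ge3$ because $\chi\le2$.
Contracting $A',B',T_j$ shows that $K_{3,r}$ embeds in $S$. This graph has
$r+3$ vertices and $3r$ edges. Each face has at least four sides, so there are
at most $3r/2$ faces. Euler's inequality (vertices minus edges plus faces is at
least $\chi$) gives $\chi\le3-r/2$, as required.
\end{proof}

\begin{proof}[\textbf{Proof for Theorem \ref{several}}]
The proof for Theorem \ref{atoms} uses the ambient space only in its last step,
where infinitely many pairwise disjoint continua in $L$ meet two disjoint
continua in $K$. Lemma \ref{many} excludes this whenever $K$ misses
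$\bigcup_jU_j$ and $L\subset K\cap\bigcup_j\partial U_j$. These conditions pass
from $(K,L)$ to $(K_n(x),L_n(x))$, with the same domains $U_j$, by the
induction in the proof for Theorem \ref{inequality}. Both conclusions follow.
\end{proof}

\section{An Example}\label{example}

Theorem \ref{several} does not extend to infinitely many components, even in
the plane. The following continuum is a variant of \cite[Example 14]{BCO13} and
\cite[Example 6.7]{FLY}.

\begin{exam}
Identify $\mathbb{C}$ with $\mathbb{R}^2$, and put
\[
L=\bigl(\{0\}\cup\{2^{-n}:n\ge0\}\bigr)\times[0,1],\qquad
K=L\cup\bigcup_{n\ge0}\ \bigcup_{j=0}^{2^n}\,[0,2^{-n}]\times\{j2^{-n}\}.
\]
Away from the segment $I=\{0\}\times[0,1]$, the continuum $K$ is locally a
finite graph. Its intersection with each square
$[0,2^{-n}]\times[j2^{-n},(j+1)2^{-n}]$, $0\le j<2^n$, is connected, so the
points of $I$ also have arbitrarily small connected neighborhoods in $K$. Thus
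$K$ is locally connected and $\lambda_K\equiv0$.

The segment $I$ lies on the boundary of the component of $\Ch\setminus K$ that
contains $\infty$. Every other point of $K$ lies on the boundary of some
complementary component, since $K$ is a finite graph near that point. So these
boundaries cover $L$. But $L$ has infinitely many components of length one, and
is therefore not a Peano compactum. Hence $\lambda_L(x)>0=\lambda_K(x)$ for
some $x$.
\end{exam}

\end{document}
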